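\documentclass[reprint,twocolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\kt}{\tilde{\kappa}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Debye scale corrections to quarkonium dissociation at binding energies comparable to the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the binding energy $E_b$ of a quarkonium state is comparable to the
temperature $T$, its thermal width is controlled by the chromoelectric
correlator of the plasma at frequencies $\omega\sim T$. At these frequencies
the correlator is known through order $g^4$, and hard thermal loop resummation
of the exchanged gluon adds nothing at order $g^5$. We show that a $g^5$ term
is nevertheless present, and we calculate it and the $g^6\ln g$ term in closed
form. They amount to replacing the Bose distribution $n$ in the
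gluo-dissociation rate by $n+\xi\,n(1+n)(1+2n)$, where
$\xi=N\alpha_s m_D/(2T)+N^2\alpha_s^2\ln(m_D/T)$ and $m_D$ is the Debye mass.
We also obtain the corresponding terms for recombination, for octet to octet
transitions and for a single heavy quark. If $E_b$ is much larger than all
medium scales, detailed balance and the operator product expansion sum the
medium corrections to all orders. The gluo-dissociation width is then
multiplied by the adjoint Polyakov loop, up to relative corrections that fall
as $1/E_b^3$.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

A heavy $Q\bar Q$ bound state is characterized by the quark mass $M$, the
inverse size $1/r$ and the binding energy $E_b$, with $M\gg 1/r\gg E_b$. The
quark gluon plasma adds the temperature $T=1/\beta$ and the Debye mass $m_D$.
If these are also small compared with $1/r$, the pair couples to the plasma as
a color dipole and is described by pNRQCD~\cite{pNRQCD,BGVP}. The plasma then
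enters the decay width through one function $\kt(\omega)$, a chromoelectric
correlator at the frequency which the pair absorbs~\cite{BESV,YaoMehen}.

Two limits are familiar. A deeply bound state decays by absorbing a thermal
gluon~\cite{Peskin,BEGV}, and a shallow state decays through Landau
damping~\cite{Laine,BGVP}. Sharma and Singh~\cite{SS} showed that the
$\Upsilon$(1S) and $\Upsilon$(2S) spend much of a heavy ion collision in neither
limit. They computed the width for $E_b\sim T$ from the exchange of one dressed
gluon, keeping both the pole and the cut. They also noted that their
conclusions depend on an open question. At $\omega=0$ the leading order
correlator is several times smaller than lattice estimates, and it was not
known whether large corrections persist at finite frequency.

The same input is needed by the master equations which have since been
developed for general $E_b/T$~\cite{BRS,ULE,BLMV}. The simulations of
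Ref.~\cite{BLMV} use a model for it. The Euclidean correlator has been measured
on the lattice~\cite{TUMQCD}, but its continuation to real time is an open
problem.

The most accurate QCD results at $\omega\sim T$ are of next-to-leading order
(NLO), that is, of order $g^4$. They were obtained for a heavy quark in
Ref.~\cite{BLLM} and for quarkonium in Refs.~\cite{BMSY,SY}. The Euclidean
correlators were computed at NLO in Ref.~\cite{BPSV} and supplemented there by
a $g^5$ term from hard thermal loop (HTL) resummation. Resumming the exchanged
gluon is essential for $\omega\lesssim m_D$~\cite{CLM,BLLM,SS,Biondini}.
However, its expansion for $\omega\gg m_D$ contains no term proportional to
$m_D^3$ [see Eq.~(4.7) of Ref.~\cite{BLLM}], so it does not contribute at order
$g^5$ when $\omega\sim T$. To our knowledge, the complete real time $g^5$ term
has been calculated only for a heavy quark at $\omega=0$, where it is
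large~\cite{CHM}.

In this paper we go beyond NLO for $E_b\sim T$. With
$n=1/(e^{\beta\omega}-1)$ and
\begin{equation}
\kt_{\rm LO}(\omega)=\frac{g^2C_F}{3\pi}\,\omega^3\,n ,
\label{eq:LO}
\end{equation}
our main result for dissociation is
\begin{equation}
\kt=\kt_{\rm NLO}+\xi\,(1+n)(1+2n)\,\kt_{\rm LO}+{\cal O}(g^6),
\label{eq:main}
\end{equation}
where
\begin{equation}
\xi=\frac{N\alpha_s m_D}{2T}+N^2\alpha_s^2\ln\frac{m_D}{T}.
\label{eq:xi}
\end{equation}
Here $\kt_{\rm NLO}$ is the known sum of the $g^2$ and $g^4$ terms, $N$ is the
number of colors, and $m_D^2=g^2T^2(N/3+N_f/6)$ for $N_f$ massless flavors.
Throughout, ${\cal O}(g^6)$ means that no $\ln g$ remains at that order. The
new term comes from a screened gluon which couples to both the absorbed gluon
and the octet pair.

Our method combines known tools. We use dimensional reduction~\cite{BN} and the
relation between the Polyakov loop and $\langle A_0^2\rangle$~\cite{MRS,BLV,BGPV}.
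We also use the fact that a constant $A_0$ acts as an imaginary color chemical
potential~\cite{GPY,HP}. The idea of obtaining soft corrections to real time
quantities from the static theory, and that of applying the operator product
expansion (OPE) to thermal spectral functions, are taken from
Caron-Huot~\cite{CHjet,CHope}. The effect we find is a non-Abelian relative of
the screening enhancement of nuclear reactions~\cite{Salpeter}.

We derive Eq.~(\ref{eq:main}) and its analogues for the other color channels in
Sec.~\ref{sec:formalism}. Section~\ref{sec:polyakov} gives the all-order result
at large frequency. The width is obtained in Sec.~\ref{sec:width}, and the size
of the corrections is discussed in Sec.~\ref{sec:results}. We conclude in
Sec.~\ref{sec:conclusion}.

\section{Formalism\label{sec:formalism}}

At order $r^2$ in the multipole expansion, and to all orders in the
interactions of the medium, the width of a singlet state $|\phi\rangle$
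is~\cite{YaoMehen,SY}
\begin{align}
\Gamma&=\int d\omega\,w(\omega)\,\kt(\omega),\label{eq:width}\\
w(\omega)&=\sum_o|\langle o|\bm r|\phi\rangle|^2\,\delta(\omega-E_o+E_\phi).
\end{align}
The sum runs over the octet continuum, so $w$ vanishes for $\omega<E_b$. The
states are those of the vacuum potentials $V_s$ and $V_o$. All thermal effects,
including screening, are contained in $\kt$. This function is non-negative and
is related to the Euclidean correlator by~\cite{SY}
\begin{align}
G(\tau)&=-\frac{g^2}{6N}\langle E_i^a(\tau)U_A^{ab}(\tau,0)E_i^b(0)\rangle
\nonumber\\
&=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,e^{\omega\tau}\,\kt(\omega).
\label{eq:laplace}
\end{align}
Here $E_i=F_{0i}$ is the Euclidean field strength and
$U_R={\cal P}\exp(ig\int d\tau A_0^ct_R^c)$ is the temporal Wilson line in the
representation $R$, with $A$ denoting the adjoint. The second line defines $G$
for $0<{\rm Re}\,\tau<\beta$. Our $\kt(\omega)$ is normalized as in
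Ref.~\cite{SS} and equals $[g^{++}_{\rm adj}]^>(-\omega)$ of Ref.~\cite{SY}. We
use dimensional regularization, with no residual mass in the Wilson lines.

For $\omega>0$, Eq.~(20) of Ref.~\cite{SY} gives
\begin{equation}
\kt_{\rm NLO}=2n\,\rho_E-\frac{g^2N}{8}\,\kt_{\rm LO}.
\label{eq:NLO}
\end{equation}
The function $\rho_E$ is the NLO heavy quark spectral function in Eq.~(4.2) of
Ref.~\cite{BLLM}, with its temperature independent $\pi^2$ term corrected as
discussed in Refs.~\cite{SY,BPSV}. Our derivation does not use its explicit
form.

\subsection{Color channels}

It is convenient to treat all color transitions together. Let a static source
go from an irreducible representation $R$ to another one $R'$ through a vertex
$V^aE^a_i$. Gauge invariance requires
\begin{equation}
\Omega_{R'}\,V^ax^a\,\Omega_R^{-1}=V^a(\Omega_Ax)^a
\label{eq:intertwine}
\end{equation}
for every group element $\Omega$ and adjoint vector $x$. We define
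\begin{align}
G_{RR'}(\tau)&=-\frac{g^2C_F}{3L_R\,\tr\,V^{c\dagger}V^c}
\Big\langle E_i^a(\tau)E_i^b(0)\nonumber\\
&\quad\times\tr\big[U_R(\beta,\tau)V^{a\dagger}U_{R'}(\tau,0)V^b\big]\Big\rangle ,
\label{eq:general}
\end{align}
where $L_R=\langle\tr\,U_R(\beta,0)\rangle/d_R$ is the Polyakov loop and $d_R$
is the dimension of $R$. The function $\kt_{RR'}$ is defined from $G_{RR'}$ as
in Eq.~(\ref{eq:laplace}). The normalization makes all channels equal at
leading order.

The corrections will depend on the channel only through the Casimir
combination
\begin{equation}
\eta=\frac{C_{R'}-C_R}{N}.
\end{equation}
Dissociation has $\eta=1$, and $G_{so}=G$. Recombination ($os$) has $\eta=-1$.
Octet to octet transitions ($oo$) and the single heavy quark have $\eta=0$.

\subsection{Separating the Debye scale\label{sec:separate}}

We need an expansion which holds for complex $\tau$, since an expansion at real
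$\tau$ alone would not control real frequencies. We therefore use perturbation
theory on a time contour which runs from $0$ through $\tau$ to $\beta$. In
Feynman gauge the free gluon propagator for a contour ordered time difference
$u$ is
\begin{equation}
\frac{\cosh[k(\beta/2-u)]}{2k\sinh(\beta k/2)}=\frac{T}{k^2}+\Delta'(u,k).
\label{eq:split}
\end{equation}
For every complex $u$, the remainder $\Delta'$ is analytic in $k^2$ for
$|k|<2\pi T$. The coefficient of $k^{2j}$ is a polynomial in $u$ of degree
$2j+2$. Ghosts split in the same way, and quark propagators are regular at
$k=0$.

Thus the only infrared singular part of any propagator is independent of time,
on the complex contour as well as on the Euclidean one. We call this part
static and the rest hard. A vertex with only static legs carries the contour
integral $\int du=\beta$, so the static fields are described by the usual three
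dimensional theory, EQCD~\cite{BN}. Hard subdiagrams can be Taylor expanded in
the static momenta $k\sim m_D$ provided that
\begin{equation}
m_D\ll T,\qquad m_D|\tau|\ll1 .
\label{eq:domain}
\end{equation}
All fields in Eq.~(\ref{eq:general}) sit at one spatial point. The result is
therefore an expansion in local, gauge invariant and rotationally invariant
operators of EQCD,
\begin{align}
L_RG_{RR'}&=c_0(\tau)+c_1(\tau)\langle A_0^aA_0^a\rangle\nonumber\\
&\quad+c_2(\tau)\langle(D_iA_0)^a(D_iA_0)^a\rangle+\cdots .
\label{eq:factor}
\end{align}
The coefficients are analytic in $\tau$, so we may compute them at real $\tau$.
At each order they grow at most as a power of ${\rm Im}\,\tau$. With a
factorization scale of order $T$ they contain no $\ln g$. The coefficient $c_0$
is the result of unresummed perturbation theory and is a series in $g^2$.

We now show that no other operator contributes through order $g^6$. A
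coefficient with $j$ static legs and $l$ hard loops is of order $g^{j+2l}$,
including the explicit $g^2$ in Eq.~(\ref{eq:general}). With four dimensional
normalization of the fields, the expectation values scale as
\begin{align}
\langle A_0^2\rangle&\sim Tm_D,&
\langle(D_iA_0)^2\rangle&\sim Tm_D^3,\nonumber\\
\langle A_0^4\rangle&\sim T^2m_D^2,&
\langle F_{ij}^2\rangle&\lesssim Tm_D^3 .
\end{align}
Operators odd in $A_0$ average to zero at zero chemical potential.

The terms with $l=0$ follow by inserting static fields in
Eq.~(\ref{eq:general}), where $E_i=-D_iA_0$. This gives
\begin{equation}
c_2=-\frac{g^2C_F}{3d_A}+{\cal O}(g^4),
\label{eq:c2}
\end{equation}
which contributes at order $g^5$. Expanding the Wilson lines next gives
$g^4A_0^2(D_iA_0)^2$, which is of order $g^8$. For $l=1$, the operator $A_0^2$
contributes at order $g^5$. The operators $(D_iA_0)^2$ and $F_{ij}^2$
contribute at order $g^7$ or higher, and $A_0^4$ at order $g^8$. For $l=2$,
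even $A_0^2$ contributes only at order $g^7$. Further fields or derivatives
cost further powers of $g$.

The only new coefficient needed is therefore $c_1$ at one loop. In particular,
the three loop part of $c_0$ affects neither the $g^5$ term nor the $g^6\ln g$
term.

\subsection{Hard gluon in a static background}

Since $A_0^aA_0^a$ contains no derivatives, we can find $c_1$ using a constant
background $\bar A_0$. Write
\begin{equation}
\Omega_R(\tau)=e^{ig\tau\bar A_0^ct_R^c},\qquad P_R=\Omega_R(\beta).
\end{equation}
The background has no field strength. At one loop each $E_i$ is therefore
linear in the fluctuation $a_\mu$, and the Wilson lines contain only the
background.

The substitution $a_\mu=\Omega_A(\tau)a'_\mu$ turns background covariant
derivatives into ordinary ones. The quadratic action becomes free, and
$E_i=\Omega_AE'_i$ with $E'_i=\partial_0a'_i-\partial_ia'_0$. The background
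remains in the boundary condition $a'(\tau+\beta)=P_A^{-1}a'(\tau)$.

In vacuum the scalar propagator is $\Delta=1/(4\pi^2x^2)$, and the free field
correlator for each color is
$-(3\partial_0^2+\nabla^2)\Delta=-3/(\pi^2\tau^4)$. Summing over images with
the twisted boundary condition gives
\begin{equation}
\langle E_i'^a(\tau)E_i'^b(0)\rangle
=-\frac{3}{\pi^2}\sum_{m\in\mathbb Z}\frac{(P_A^{-m})^{ab}}{(\tau-m\beta)^4}.
\label{eq:images}
\end{equation}
This sum includes the static mode of $a_\mu$, which belongs to EQCD. By
dimensional analysis that mode contributes a term of order $T|g\bar A_0|^3$, so
it does not affect $c_1$.

The Wilson lines are $U_R(\beta,\tau)=P_R\Omega_R^{-1}(\tau)$ and
$U_{R'}(\tau,0)=\Omega_{R'}(\tau)$. By the adjoint of
Eq.~(\ref{eq:intertwine}), all factors of $\Omega(\tau)$ cancel in
Eq.~(\ref{eq:general}), leaving
$\tr[P_RV^{a\dagger}V^b]\,E_i'^a(\tau)E_i'^b(0)$.

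Regard $V$ as a map from $R\otimes A$ to $R'$. By Schur's lemma, $V^\dagger V$
is proportional to the projector $\Pi$ onto a copy of $R'$ in $R\otimes A$.
Using $(P_A^{-m})^{ab}=(P_A^m)^{ba}$, we find that the background value of
$L_RG_{RR'}$ is
\begin{equation}
\frac{g^2C_F}{\pi^2}\sum_m\frac{W_m}{(\tau-m\beta)^4},\quad
W_m=\frac{\Tr[\Pi\,(P_R\otimes P_A^m)]}{\Tr\,\Pi}.
\label{eq:Wm}
\end{equation}
For dissociation $W_m=\tr P_A^m/d_A$. The Wilson line and the gluon together
form a closed adjoint loop which winds $m$ times around the thermal circle.

To expand $W_m$, write $P_R\otimes P_A^m=\exp(ig\beta\bar A_0^cX^c)$ with
$X^c=t_R^c\otimes1+m\,1\otimes t_A^c$. Since $\Pi$ is invariant,
$\Tr[\Pi X^c]=0$ and $\Tr[\Pi X^cX^d]\propto\delta^{cd}$. On the range of $\Pi$
we have $2t_R^c\otimes t_A^c=C_{R'}-C_R-N$, and hence
\begin{equation}
X^cX^c=C_R+N\,m(m-1+\eta).
\end{equation}
To second order in the background,
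\begin{equation}
W_m=1-\frac{g^2\beta^2\bar A_0^a\bar A_0^a}{2d_A}
\big[C_R+N\,m(m-1+\eta)\big].
\label{eq:Wexp}
\end{equation}
The sum over $m$ converges absolutely at this order.
Equations~(\ref{eq:Wm}) and (\ref{eq:Wexp}) determine $c_1$.

\subsection{Average over the static fields}

Define
\begin{equation}
\xi=-\frac{g^2N\beta^2}{2d_A}\langle A_0^aA_0^a\rangle .
\label{eq:xidef}
\end{equation}
At one loop in EQCD,
\begin{equation}
\frac{\langle A_0^aA_0^a\rangle}{d_A}
=T\int\frac{d^3k}{(2\pi)^3}\frac{1}{k^2+m_D^2}=-\frac{Tm_D}{4\pi},
\end{equation}
which gives the first term of Eq.~(\ref{eq:xi}).

The two loop logarithm can be read off from the Polyakov loop. Its expansion in
EQCD is $L_R=1+C_R\,\xi/N+{\cal O}(g^4)$, where the hard $g^4$ term contains no
$\ln g$. The known result is~\cite{BLV,BGPV}
\begin{align}
L_R&=1+\frac{C_R\alpha_sm_D}{2T}
+\frac{C_R\alpha_s^2}{2}\bigg[N\bigg(\ln\frac{m_D^2}{T^2}+\frac12\bigg)
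\nonumber\\
&\qquad-N_f\ln2\bigg]+{\cal O}(g^5).
\label{eq:L}
\end{align}
Therefore Eq.~(\ref{eq:xi}), Eq.~(\ref{eq:xidef}) and $L_A-1$ agree up to terms
of order $g^4$ without $\ln g$. Such terms include the ultraviolet pole of the
two loop condensate, which cancels against $c_0$. They change $G_{RR'}$ only at
${\cal O}(g^6)$.

The other condensate follows from the equation of motion of EQCD. In
dimensional regularization,
$\langle(D_iA_0)^2\rangle=-m_D^2\langle A_0^2\rangle$, up to the contribution of
the quartic coupling, which enters $G_{RR'}$ at order $g^8$.

We now average Eq.~(\ref{eq:Wexp}) and divide by $L_R$, which cancels the term
proportional to $C_R$. Adding the contribution of Eq.~(\ref{eq:c2}) gives
\begin{align}
G_{RR'}&=G^{\rm NLO}_{RR'}
+\xi\,\frac{g^2C_F}{\pi^2}\sum_m\frac{m(m-1+\eta)}{(\tau-m\beta)^4}\nonumber\\
&\quad-\xi\,\frac{2C_F}{3N}\,m_D^2T^2+{\cal O}(g^6).
\label{eq:Gresult}
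\end{align}
At order $g^5$ the constant in the second line is $-g^2C_FTm_D^3/(12\pi)$. This
is the known effect of resumming the exchanged gluon. The $\tau$ dependent term
is the one which matters for the width.

\subsection{Spectral functions}

The constant in Eq.~(\ref{eq:Gresult}) corresponds to a multiple of
$\delta(\omega)$. It represents structure at $|\omega|\lesssim m_D$, which the
times in Eq.~(\ref{eq:domain}) do not resolve.

For the images with $m\geq1$ we use
\begin{equation}
\frac{1}{(\tau-m\beta)^4}=\frac16\int_0^\infty d\omega\,\omega^3
e^{\omega\tau}e^{-m\beta\omega}.
\end{equation}
For $m\le0$ the same formula holds with $|\omega|^3$ integrated over
$\omega<0$. For $\omega>0$, the sums of $e^{-m\beta\omega}$ over $m\ge1$ with
weights $1$, $m$ and $m^2$ are
\begin{equation}
n,\qquad n(1+n),\qquad n(1+n)(1+2n).
\end{equation}
For $\omega<0$, the sums over $m\le0$ give the negatives of the same functions.
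This sign is compensated by $|\omega|^3=-\omega^3$.

Comparison with Eq.~(\ref{eq:laplace}) shows that the weight $1$ reproduces
Eq.~(\ref{eq:LO}). The weight $m(m-1+\eta)$ gives, for $|\omega|\sim T$ and
either sign of $\omega$,
\begin{equation}
\kt_{RR'}=\kt_{RR'}^{\rm NLO}+\xi\,(1+n)(2n+\eta)\,\kt_{\rm LO}+{\cal O}(g^6).
\label{eq:master}
\end{equation}
Setting $\eta=1$ gives Eq.~(\ref{eq:main}). Because of Eq.~(\ref{eq:domain}),
the error estimate applies after integration against a smooth weight which
varies on the scale $T$ and vanishes near $\omega=0$. We show in
Sec.~\ref{sec:width} that the width is an integral of this type.

The $g^5$ term has a simple interpretation, which also checks its sign and
normalization. The ring contribution to the free energy density is
$-d_ATm_D^3/(12\pi)$, and gluons of energy $\epsilon_p$ contribute
$-2g^2N\int_p n'(\epsilon_p)$ to $m_D^2$, where $\int_p=\int d^3p/(2\pi)^3$. A
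shift $\delta\epsilon_p$ of the hard gluon energies changes the ring term by
\begin{equation}
2d_A\int_p\frac{g^2NTm_D}{8\pi}\,n''(\epsilon_p)\,\delta\epsilon_p .
\end{equation}
The derivative of the free energy with respect to the energy of a mode is the
occupation of that mode. Each of the $2d_A$ gluon states thus gains an
occupation $\xi T^2n''=\xi\,n(1+n)(1+2n)$, in agreement with
Eq.~(\ref{eq:main}).

\section{Connection with the Polyakov loop\label{sec:polyakov}}

For $\omega\gg T$, Eq.~(\ref{eq:main}) multiplies the leading order result by
$1+\xi\simeq L_A$. We now derive this factor independently, without expanding
in the coupling of the medium. The argument assumes that the OPE can be used at
large real frequency. This is the standard assumption in the theory of thermal
spectral functions~\cite{CHope} and of inclusive heavy hadron
decays~\cite{HQE}.

Translation invariance on the thermal circle and Eq.~(\ref{eq:general}) give
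$G_{so}(\tau)=L_AG_{os}(\beta-\tau)$. Hence, exactly,
\begin{equation}
\kt_{so}(\omega)=L_A\,e^{-\beta\omega}\,\kt_{os}(-\omega).
\label{eq:KMS}
\end{equation}
This is the KMS relation of Refs.~\cite{BMSY,SY}, written with the thermal
state of the octet normalized to one. Equation~(\ref{eq:master}) satisfies it.
Indeed, $n(-\omega)=-1-n(\omega)$, so the relative correction to
$\kt_{os}(-\omega)$ is $\xi\,n(3+2n)$, and
\begin{equation}
(1+n)(1+2n)-n(3+2n)=1 .
\end{equation}

Next, represent the adjoint Wilson line as the propagator of a static field
$O^a$ with Lagrangian $O^\dagger D_0O$. Up to a constant, $G_{os}$ is then the
two point function of the local, gauge invariant operator $gE_i^aO^a$ in the
normalized thermal state containing one octet. Its short time expansion
contains operators $O^\dagger YO$, where $Y$ is built from $D_0$ and the light
fields. Spatial derivatives of $O$ do not occur, because the source does not
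move. We order the operators by the dimension of $Y$.

At dimension zero there is only $O^\dagger O$, whose expectation value is one
at every temperature. At dimension one there is only $O^\dagger D_0O$, which
vanishes by the equation of motion. At dimension two, $O^\dagger D_0^2O$
vanishes for the same reason, and the operators containing $E_i$ or $B_i$
average to zero by rotational invariance. The medium first enters at dimension
three, for example through $D_iE_i$. This counting is that of
Ref.~\cite{HQE}, simplified by the absence of recoil and spin.

Let
\begin{equation}
\sigma(\omega)=\frac{g^2C_F}{3\pi}\,\omega^3\,\big[1+{\cal O}(\alpha_s(\omega))\big]
\end{equation}
be the contribution of $O^\dagger O$ to $\kt_{os}(-\omega)$. It describes
emission by an octet in vacuum perturbation theory and does not depend on $T$.
Let $\Lambda$ be the largest of $\pi T$, $m_D$ and $\Lambda_{\rm QCD}$. For
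$\omega\gg\Lambda$, Eq.~(\ref{eq:KMS}) becomes
\begin{equation}
\kt(\omega)=L_A(T)\,e^{-\beta\omega}\,\sigma(\omega)
\big[1+{\cal O}(\Lambda^3/\omega^3)\big],
\label{eq:allorders}
\end{equation}
up to logarithms in the error term. No hierarchy between $m_D$ and $T$ has been
used.

The perturbative results agree with Eq.~(\ref{eq:allorders}). At order $g^4$
the thermal part of $\rho_E$ falls as $T^4/\omega$ [Eq.~(4.9) of
Ref.~\cite{BLLM}], so there are no relative corrections of order $T/\omega$ or
$T^2/\omega^2$. At orders $g^5$ and $g^6\ln g$, the correction $\xi\,n(3+2n)$ to
$\kt_{os}(-\omega)$ is exponentially small.

The two results can be combined into
\begin{equation}
\kt\simeq\kt_{\rm NLO}\big[1+(L_A-1)(1+n)(1+2n)\big].
\label{eq:combined}
\end{equation}
This reproduces Eq.~(\ref{eq:main}) at weak coupling. At large $\omega$ it
reproduces Eq.~(\ref{eq:allorders}) with $\sigma$ at NLO.

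The loop $L_A$ can be measured on the lattice without analytic continuation.
Moving a constant $\delta$ from $V_o$ into the Wilson line changes $L_A$ to
$L_Ae^{-\beta\delta}$ and $\omega$ to $\omega-\delta$. The product
$L_Ae^{-\beta\omega}$ is invariant, but a lattice value of $L_A$ must be
converted to the mass scheme used for $V_o$ and $\sigma$.

\section{Decay width\label{sec:width}}

We take $g\to0$ with $E_b/T$ and the shape of $w$ held fixed. To justify
inserting Eq.~(\ref{eq:main}) in Eq.~(\ref{eq:width}), write the width as
\begin{align}
\Gamma&=\int_{-\infty}^\infty dt\;C(\tau)\,G(\tau)\Big|_{\tau=\beta/2+it},
\label{eq:time}\\
C(\tau)&=\int d\omega\,w(\omega)\,e^{-\omega\tau}.
\end{align}

The octet potential is the repulsive Coulomb potential $\alpha_s/(2Nr)$. In
each partial wave, $w$ is a function analytic in the squared relative momentum
$p^2$, multiplied by powers of $p$ and by the Gamow factor
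$1/(e^{2\pi\nu}-1)$, where $\nu=M\alpha_s/(4Np)$. Thus $w$ is smooth, all its
derivatives vanish at $\omega=E_b$, and it behaves as a power at large
$\omega$. It follows that $C(\beta/2+it)$ falls faster than any power of $t$.

Positivity of $\kt$ gives $|G(\beta/2+it)|\le G(\beta/2)$. Moreover, each term
in the expansion of $G$ grows at most as a power of $t$. The region
$|t|>g^{-1/2}/T$ therefore contributes less than any power of $g$ to
Eq.~(\ref{eq:time}), both for the exact correlator and for its expansion. In
the remaining region Eq.~(\ref{eq:domain}) holds, and we can use
Eq.~(\ref{eq:Gresult}). Its constant term drops out because
$\int dt\,C=2\pi w(0)=0$. We obtain
\begin{equation}
\Gamma=\Gamma_{\rm NLO}+\delta\Gamma+{\cal O}(g^6\langle r^2\rangle T^3),
\end{equation}
where
\begin{equation}
\delta\Gamma=\xi\,\frac{g^2C_F}{3\pi}\int_{E_b}^\infty d\omega\,w(\omega)\,
\omega^3\,n(1+n)(1+2n).
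\label{eq:dGamma}
\end{equation}
Here and below, $\Gamma_{\rm LO}$ and $\Gamma_{\rm NLO}$ denote
Eq.~(\ref{eq:width}) evaluated with Eqs.~(\ref{eq:LO}) and (\ref{eq:NLO}).

The function $(1+n)(1+2n)$ decreases monotonically to one, and $w\ge0$. For
any bound state we therefore have
\begin{equation}
1<\frac{\delta\Gamma}{\xi\,\Gamma_{\rm LO}}<[1+n(E_b)][1+2n(E_b)].
\label{eq:bounds}
\end{equation}

For $E_b\gg\Lambda$, Eq.~(\ref{eq:allorders}) gives
\begin{equation}
\Gamma=L_A\int_{E_b}^\infty d\omega\,w(\omega)\,\sigma(\omega)\,e^{-\beta\omega}
\bigg[1+{\cal O}\bigg(\frac{\Lambda^3}{E_b^3}\bigg)\bigg].
\label{eq:deep}
\end{equation}
The usual gluo-dissociation formula~\cite{Peskin,BEGV} treats the medium as a
free gas and has $L_A=1$. Equation~(\ref{eq:deep}) shows that the interactions
of the medium do not decouple as $E_b/T$ grows. They leave a factor which is
the same for all deeply bound states.

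\section{Results\label{sec:results}}

\subsection{Size of the correction}

Table~\ref{tab:corr} lists the relative corrections which follow from
Eq.~(\ref{eq:master}). For dissociation the correction tends to $\xi$ at large
frequency. For emission by an octet it dies out exponentially. A single
correlator, as used in the simulations of Ref.~\cite{BLMV}, therefore cannot
describe all three channels at this order.

\begin{table}[t]
\begin{tabular}{|l|ccccc|}
\hline
$|\omega|/T$ & 1 & 2 & 3 & 4 & 6\\
\hline
$s\to o$, absorption & 3.42 & 1.52 & 1.16 & 1.06 & 1.01\\
$o\to s$, emission & 2.42 & 0.52 & 0.16 & 0.06 & 0.01\\
$o\to o$ & 1.84 & 0.36 & 0.11 & 0.04 & 0.005\\
\hline
shifted threshold & $-1.42$ & $-0.34$ & 0.05 & 0.27 & 0.50\\
\hline
\end{tabular}
\caption{The new term of Eq.~(\ref{eq:master}) in units of $\xi\,\kt_{\rm LO}$.
The last row is the prescription in Eq.~(\ref{eq:shift}) and should be compared
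with the first row.}
\label{tab:corr}
\end{table}

Screening is often included in gluo-dissociation by lowering the continuum
threshold. Lowering the octet energy by its screening self-energy,
$N\alpha_sm_D/2\simeq\xi T$, would give
\begin{equation}
\kt_{\rm LO}(\omega-\xi T)\simeq\kt_{\rm LO}(\omega)
\bigg[1+\xi\bigg(1+n-\frac{3T}{\omega}\bigg)\bigg].
\label{eq:shift}
\end{equation}
This approaches Eq.~(\ref{eq:main}) only for $\omega\gg3T$, and its correction
has the wrong sign below $\omega\simeq2.8\,T$. The prescription overlooks that
the gluon carries the same color charge as the octet. At the point of
absorption both feel the same static field, so the factor $\omega^3$ is not
shifted.

For orientation, take $g=2$ and $N=N_f=3$, as in Ref.~\cite{SS}. The first term
of Eq.~(\ref{eq:xi}) is then $3\sqrt6/(2\pi)=1.17$. For $E_b=2T$,
Eq.~(\ref{eq:bounds}) puts the $g^5$ correction between $1.17\,\Gamma_{\rm LO}$
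and $1.78\,\Gamma_{\rm LO}$. The logarithmic term adds $0.82$ to $\xi$. These
numbers are not predictions for the $\Upsilon$ widths, because $m_D$ is not
small at this coupling and the series has not converged. They show that
calculations which stop at NLO, or at one dressed gluon, omit a term as large
as the gluo-dissociation width itself.

This answers the weak coupling version of the question raised in
Ref.~\cite{SS}. The $g^5$ correction is positive and large at
$\omega=0$~\cite{CHM}. For dissociation it is also positive at $\omega\sim T$,
and its relative size does not go to zero as $\omega$ increases.

\subsection{Euclidean correlators and the heavy quark}

The sum in Eq.~(\ref{eq:Gresult}) is elementary. Let $x=\tau T$ and
$s_k=\sum_m(x-m)^{-k}$, so that $s_2=\pi^2/\sin^2\pi x$ and
$s_{k+1}=-s_k'/k$. Writing $m=x-(x-m)$ gives
\begin{align}
\sum_m\frac{m(m-1+\eta)}{(x-m)^4}&=x(x-1+\eta)\,s_4\nonumber\\
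&\quad-(2x-1+\eta)\,s_3+s_2 .
\end{align}
At the midpoint, $s_2=\pi^2$, $s_3=0$ and $s_4=\pi^4/3$. The correction
relative to the leading order is then
\begin{equation}
\frac{\delta G}{G_{\rm LO}}\bigg|_{\beta/2}
=\xi\bigg[\frac{3}{\pi^2}+\frac{2\eta-1}{4}
-\frac{2}{3\pi^2}\bigg(1+\frac{N_f}{2N}\bigg)\bigg].
\end{equation}
For dissociation with $N_f=0$, the $\tau$ dependent term contributes
$0.554\,\xi$ and the constant contributes $-0.068\,\xi$.

Reference~\cite{TUMQCD} finds agreement with NLO at $10^4\,T_c$ after setting
the renormalized adjoint loop to one. That choice multiplies $G$ by
$L_A^{-\tau T}$ and reduces the coefficient $0.554$ to $0.054$, so the
comparison at the midpoint is insensitive to most of the new term.

For a single heavy quark, $\rho_E=\kt/(2n)$ and $\eta=0$.
Equation~(\ref{eq:master}) extends the NLO spectral function of
Ref.~\cite{BLLM} by
\begin{equation}
\delta\rho_E(\omega)=\frac{g^2C_F\,\omega^3}{12\pi}\,
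\frac{\xi}{\sinh^2(\omega/2T)} .
\end{equation}
All channels with $\eta=0$ receive the same correction. The Casimir scaling
between the fundamental and the symmetric adjoint correlators, derived at NLO
in Ref.~\cite{BPSV} and observed on the lattice~\cite{TUMQCD}, therefore holds
through order $g^6\ln g$.

\section{Conclusion\label{sec:conclusion}}

We have extended the weak coupling expansion of the quarkonium width at
$E_b\sim T$ from order $g^4$ to orders $g^5$ and $g^6\ln g$. Both new terms
come from the electrostatic condensate which also determines the Polyakov loop.
Equation~(\ref{eq:master}) gives them for every color channel of the pNRQCD
master equation, and it respects detailed balance. For deeply bound states, the
OPE sums the medium corrections into the factor $L_A$ in Eq.~(\ref{eq:deep}),
even if the plasma is strongly coupled.

All results are of order $r^2$ in the multipole expansion. The expansion in $g$
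requires $m_D\ll T$ and $m_D\ll E_b$, and the all-order result requires
$E_b\gg\Lambda$. Neither condition is well satisfied at present collider
temperatures, and we have not computed $R_{AA}$. The constant accompanying
$g^6\ln g$ needs a three loop calculation of $c_0$. The $g^5$ term at
$\omega\sim m_D$ needs an extension of Ref.~\cite{CHM} to finite frequency. For
$m_D\ll\omega\ll T$, Eq.~(\ref{eq:master}) predicts that such a calculation
must contain the frequency independent term $g^4C_FNm_DT^2/(12\pi^2)$ in $\kt$.

\end{document}
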